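\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\LL{\mathbb{L}}
\def\Pow{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\O{\mathrm{O}}
\def\U{\mathrm{U}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\K{\mathrm{K}}
\def\KO{\mathrm{KO}}
\def\KU{\mathrm{KU}}
\def\KR{\mathrm{KR}}
\def\Th{\mathrm{Th}}
\def\Or{\mathrm{Or}}
\def\Sym{\mathrm{Sym}}
\def\Vect{\mathrm{Vect}}
\def\Prim{\mathrm{Prim}}
\def\Map{\mathrm{Map}}
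\def\map{\mathrm{map}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\GL{\mathrm{GL}_1\K}
\def\SL{\mathrm{SL}_1\K}
\def\UCom{\mathsf{UCom}}
\def\gp{\mathrm{gp}}
\def\res{\mathrm{res}}
\def\pt{{*}}
\newcommand{\sq}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Rigidity of coherent Thom classes]{Rigidity of coherent Thom classes in twisted equivariant Real K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans and Guo proved that power operations preserve the universal Thom classes of twisted equivariant $\KR$-theory. We compute the homotopy type of the space of all systems of Thom classes that have this property up to coherent homotopy. Their classes have uncountably many coherent refinements, classified by one sign for each prime. The ambiguity disappears on virtual bundles of rank zero. In particular, the coherent equivariant Atiyah--Bott--Shapiro orientation of spin bundles is unique up to a contractible space of choices.
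\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper classifies the Thom classes in twisted equivariant K-theory that commute coherently with power operations. The starting point is a theorem of Berwick-Evans and Guo \cite[Theorem~1.1]{BEG}: the universal Thom classes $\Th_{p,q}\in\KR^{\tau_{p,q}}(\R^{p,q}\sq\O_{p,q})$ satisfy
\begin{equation}\label{eq:BEG}
\Pow_k(\Th_{p,q})=\res(\Th_{kp,kq}),
\end{equation}
where $\Pow_k$ is the total power operation and $\res$ is restriction to $\O_{p,q}\wr\Sigma_k$.

A \emph{coherent Thom class} assigns a twisted Thom cocycle to each equivariant vector bundle, for all compact Lie groups at once. It comes with homotopies that implement multiplicativity and~\eqref{eq:BEG}, and with all higher homotopies among these. Formally it is a section of a map of ultra-commutative monoids whose target is $\Vect\simeq\coprod_n\pt\sq\O_n$; see Definitions~\ref{defn:Or} and~\ref{defn:Real}. Coherent Thom classes form a space $\Or_\KU(\Vect)$ in the complex case and a space $\Or_\KR(\Vect)$ in the Real case. The latter also governs $\KO$-theory.

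We determine both spaces. Let $\Gamma=\Q_{>0}^\times$, the free abelian group on the primes.

\begin{thm}\label{thm:A}
There are equivalences
\[
\Or_\KR(\Vect)\simeq\Z/2\times\Map(B\Gamma,\R\mathrm P^\infty),\qquad
\Or_\KU(\Vect)\simeq\Z/2\times\Map(B\Gamma,\C\mathrm P^\infty).
\]
The factor $\Z/2$ records the underlying K-theory classes, which are either the standard Thom classes $\Th_V$ or the classes $(-1)^{\dim V}\det(V)\cdot\Th_V$.
\end{thm}

\begin{cor}\label{cor:A}
The identities~\eqref{eq:BEG} admit a coherent refinement. The homotopy classes of refinements are in bijection with $\prod_{\ell\ \mathrm{prime}}\{\pm1\}$, and each component of the space of refinements is a $K(\Z/2,1)$.
\end{cor}

The Atiyah--Bott--Shapiro orientation \cite{ABS} depends only on virtual bundles of rank zero, and there the answer is rigid. For $H\in\{\O,\SO,\Spin,\Spin^c\}$, let $\Vect^0_H$ be the ultra-commutative monoid of equivariant virtual bundles of rank zero with $H$-structure (\S\ref{sec:virtual}).

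\begin{thm}\label{thm:B}
The spaces $\Or_\KR(\Vect^0_H)$ and $\Or_\KU(\Vect^0_H)$ of coherent orientations are discrete. Multiplying the Atiyah--Bott--Shapiro orientation by characters of $H$ gives
\[
\Or(\Vect^0_\Spin)\simeq\Or(\Vect^0_\SO)\simeq\pt,\qquad
\Or(\Vect^0_\O)\simeq\Z/2,\qquad\Or(\Vect^0_{\Spin^c})\simeq\Z
\]
in both theories.
\end{thm}

Thus all the refinements in Corollary~\ref{cor:A} restrict to the same stable orientation. Moreover, any two constructions of a coherent equivariant spin orientation agree, and they do so in an essentially unique way. The next remarks place these results among earlier ones.

\begin{rmk}
Much is known about the \emph{existence} of structured orientations. Joachim \cite{Joachim} constructed a strictly commutative equivariant $\Spin^c$ orientation, and Halladay and Kamel \cite{HK} constructed a Real one. Nonequivariant twisted versions are treated by Hebestreit--Joachim \cite{HJ}, Hebestreit--Sagave \cite{HS} and Aretz \cite{Aretz}. The basepoint of our spaces comes from the same $C^*$-algebraic construction as Joachim's, and we claim no novelty for it. The new result is the computation of the spaces.
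\end{rmk}

\begin{rmk}
The nonequivariant analog of Theorem~\ref{thm:B} is false. Building on Ando--Hopkins--Rezk \cite{AHR}, Naumann and Sprang \cite{NS} show that there are uncountably many homotopy classes of $E_\infty$-maps $\mathrm{MSpin}\to\KO$, and they ask for natural conditions that single out the $\widehat A$-genus. By Theorem~\ref{thm:B}, a coherent extension to genuine equivariant K-theory is such a condition, and it also removes all higher homotopy from the space of orientations.
\end{rmk}

\begin{rmk}
As in \cite{BEG}, an orientation here means a system of Thom classes. We do not use global Thom spectra \cite{BL}, and we do not prove a comparison with spaces of ring maps out of them. Schwede's localization theorem \cite{SchwedeLoc} describes ultra-commutative maps \emph{out of} global K-theory, whereas our computation concerns maps \emph{into} its units.
\end{rmk}

\subsection{From Thom classes to primitive characters}
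Two coherent Thom classes differ by a map of ultra-commutative monoids $\Vect\to\GL$. This is the global form of a standard principle of orientation theory \cite{ABGHR}. We compute the space of such maps from the bar resolution of $\Vect$, whose terms are disjoint unions of classifying stacks of iterated wreath products. The answer is controlled by the groups
\begin{equation}\label{eq:introExt}
\Ext^*_\cD(\Z(m),\Prim(\Vect)),\qquad\cD=\Z[U_2,U_3,U_5,\dots],\quad m\ge0.
\end{equation}
Here $U_\ell$ acts on $\Z(m)$ by $\ell^m$, and $\Prim(\Vect)$ is the group of additive characters of the orthogonal groups.

This strategy follows Goerss--Hopkins obstruction theory \cite{GH} and its monadic form \cite{JN}. The passage to Ext groups over an algebra of operations is familiar from Morava E-theory \cite{Balderrama}, and~\eqref{eq:introExt} is modeled on the Andr\'e--Quillen cohomology of $\lambda$-rings \cite{Robinson}. We derive what we need directly, over the integers.

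\subsection{The source of rigidity}
The group $\Prim(\Vect)$ has a basis of Adams operations $\psi^0,\psi^1,\dots$. The operator $U_\ell$ sends $\psi^j$ to $\psi^{j/\ell}$, or to zero if $\ell\nmid j$. Since a virtual representation of the circle has only finitely many weights, $U_\ell$ is locally nilpotent away from the rank function $\psi^0$. It follows that only $\psi^0$ contributes to~\eqref{eq:introExt}, and its contribution is the cohomology of $\Gamma$.

\subsection{Overview and conventions}
Section~\ref{sec:coherent} defines the spaces of orientations. Sections~\ref{sec:prim} and~\ref{sec:res} contain the algebra, and \S\ref{sec:proofs} proves the theorems. Appendix~\ref{app} states the facts from global homotopy theory that we use. Groups are compact Lie, apart from $\Gamma$ and the stable groups $H$. We identify elements of the complex representation ring $R(G)$ with their characters. Tensor products of Hilbert spaces and of $C^*$-algebras are graded. Limits and colimits of spaces and monoids are homotopical, and $\Map(E,F)$ for ultra-commutative monoids $E,F$ is the mapping space in their $\infty$-category $\UCom$.

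\section{Coherent twisted Thom classes}\label{sec:coherent}

\subsection{A multiplicative model for twisted cocycles}
Let $\cS=C_0(\R)$, graded by even and odd functions. It has a coassociative and cocommutative coproduct $f\mapsto f(X\otimes1+1\otimes X)$, whose counit is evaluation at $0$. For a real inner product space $W$, let $\cH_W$ be the Fock space completion of the tensor product of the symmetric and exterior algebras of $W_\C$, graded by exterior degree. Then $\cH_{W\oplus W'}\cong\cH_W\otimes\cH_{W'}$. If $W$ is a $G$-representation containing a free orbit and a trivial summand, then $\cH_W$ contains every irreducible representation infinitely often in each parity.

For a graded $C^*$-algebra $A$, let
\[
\K_A(W)=\Hom(\cS,A\otimes\cK(\cH_W))
\]
be the space of graded $*$-homomorphisms, with the topology of pointwise norm convergence. The coproduct of $\cS$ gives associative, unital and symmetric pairings
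\begin{equation}\label{eq:pairing}
\K_A(W)\times\K_{A'}(W')\to\K_{A\otimes A'}(W\oplus W').
\end{equation}
For an inner product space $V$, put $\cC(V)=C_0(V)\otimes\C\mathrm l(V)$, where $v^2=|v|^2$ in the Clifford algebra. Functional calculus of Clifford multiplication defines
\[
\Th_V\colon\cS\to\cC(V),\qquad f\mapsto(v\mapsto f(v)),
\]
and the product of $\Th_V$ and $\Th_{V'}$ is $\Th_{V\oplus V'}$. We use two standard facts \cite{HG,HKT,Joachim}.
\begin{enumerate}
\item[(K1)] For a separable graded $G$-$C^*$-algebra $A$, the homotopy colimit of $\K_A(W)^G$ over the subrepresentations $W$ of a complete universe is the equivariant K-theory space of $A$. The pairings~\eqref{eq:pairing} induce the external product. If $Y$ is compact with trivial action and $E\subset Y\times\cH_W$ is a graded $G$-subbundle of finite rank, then the family $f\mapsto f(0)\,\mathrm{pr}_{E_y}$ represents $[E^0]-[E^1]\in\KU_G(Y)$.
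\item[(K2)] For a $G$-representation $V$, multiplication by $\Th_V$ is an isomorphism $K^G_*(\C)\to K^G_*(\cC(V))$.
\end{enumerate}

\begin{rmk}
We present the Thom twist by the Clifford algebra bundle, as in \cite[Remark~5.3]{BEG}. Thus $K_0^{\O_n}(\cC(\R^n))=\KU^{\tau_n}(\R^n\sq\O_n)$, and $\Th_{\R^n}$ represents the universal Thom class. The power operation is the graded tensor power, with $\Sigma_k$ permuting the Clifford algebras along with the Hilbert spaces.
\end{rmk}

\begin{defn}
Define ultra-commutative monoids $\K$, $\Vect$ and $\Theta$ by
\begin{gather*}
\K(W)=\K_\C(W),\qquad\Vect(W)=\textstyle\coprod_n\mathrm{Gr}_n(W),\\
\Theta(W)=\{(V,\varphi)\mid V\in\Vect(W),\ \varphi\in\K_{\cC(V)}(W)\}.
\end{gather*}
The last space is topologized as a fiber bundle over the Grassmannians. The products are given by direct sum and by~\eqref{eq:pairing}.
\end{defn}

The underlying global space of $\Vect$ is $\coprod_n\pt\sq\O_n$ \cite[\S2.3]{Schwede}. The projection $\Theta\to\Vect$ has fiber $\K$ over $V=0$. It has a strictly multiplicative section
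\[
\Th\colon\Vect\to\Theta,\qquad V\mapsto(V,\Th_V\otimes\mathrm{pr}_{\mathrm{vacuum}}).
\]

\begin{lem}\label{lem:split}
The product of $\Th$ with the inclusion of $\K$ is an equivalence $\Vect\times\K\to\Theta$ in $\UCom$ over $\Vect$.
\end{lem}
\begin{proof}
The map is defined because finite products in $\UCom$ are coproducts. Each component of $\Vect(W)^G$ is an orbit of the identity component of $\O(W)^G$, so $\Theta(W)^G\to\Vect(W)^G$ is a fiber bundle. By (K1), the fiber of $\Theta(G)\to\Vect(G)$ over $V$ is therefore the equivariant K-theory space of $\cC(V)$. On fibers our map is multiplication by $\Th_V$, which is an equivalence by (K2).
\end{proof}

\subsection{The space of coherent orientations}
Let $\GL\subset\K$ be the submonoid of units. It can be constructed as the fiber of the multiplication $\K\times\K\to\K$ over $1$. Let $\Theta^\times\subset\Theta$ be the image of $\Vect\times\GL$. By Lemma~\ref{lem:split}, $\Theta^\times(G)$ consists of the pairs $(V,\varphi)$ in which $\varphi$ is a Thom cocycle, meaning that it generates the $R(G)$-module $K_0^G(\cC(V))$.

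\begin{defn}\label{defn:Or}
For a map $E\to\Vect^\gp$ in $\UCom$, the space $\Or_\KU(E)$ of \emph{coherent orientations} of $E$ is the space of lifts along $(\Theta^\times)^\gp\to\Vect^\gp$. The lift induced by $\Th$ is the \emph{Atiyah--Bott--Shapiro orientation}.
\end{defn}

Since $(\Theta^\times)^\gp\simeq\Vect^\gp\times\GL$, division by $\Th$ gives an equivalence
\begin{equation}\label{eq:torsor}
\Or_\KU(E)\simeq\Map(E,\GL).
\end{equation}
For the same reason, $\Or_\KU(\Vect)$ is the space of sections of $\Theta^\times\to\Vect$. Such a section provides Thom cocycles $u_n$ over $\R^n\sq\O_n$, homotopies $u_m\cdot u_n\simeq\res(u_{m+n})$ and $\Pow_k(u_n)\simeq\res(u_{kn})$, and their higher coherences.

\subsection{Real structures}
Complex conjugation gives strict $C_2$-actions on $\K$ and $\Theta$. They cover the trivial action on $\Vect$ and fix the section $\Th$.

\begin{defn}\label{defn:Real}
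For a $C_2$-object $E$ of $\UCom$ over $\Vect^\gp$, set $\Or_\KR(E)=\Or_\KU(E)^{hC_2}$. The action on $E$ is trivial unless another is specified.
\end{defn}

The equivalence~\eqref{eq:torsor} is $C_2$-equivariant, so $\Or_\KR(E)\simeq\Map(E,\GL)^{hC_2}$.

\begin{rmk}
The Real stacks of \cite{BEG} are stacks with a weak $C_2$-action. The K-theory of a real Banach algebra is the homotopy fixed point space of the K-theory of its complexification \cite{Karoubi}, and this applies to twisted equivariant K-theory through crossed products. The involution of $\R^{p,q}$ makes the map $\pt\sq\O_{p,q}\to\Vect$ equivariant. Hence a point of $\Or_\KR(\Vect)$ determines classes in $\KR^{\tau_{p,q}}(\R^{p,q}\sq\O_{p,q})$ satisfying~\eqref{eq:BEG} for all $p,q$, and the point $\Th$ determines the classes $\Th_{p,q}$. Taking $q=0$ gives the $\KO$-classes.
\end{rmk}

\subsection{Virtual bundles with structure}\label{sec:virtual}
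For $H\in\{\O,\SO,\Spin,\Spin^c\}$, let $t_H$ be the cofiber of the map $bh\to ko$ of connective spectra that deloops $BH\to\Z\times B\O$. There are maps
\[
t_\Spin=\tau_{\le2}ko\longrightarrow t_{\Spin^c}\longrightarrow t_\SO=\tau_{\le1}ko\longrightarrow t_\O=\mathrm H\Z.
\]
The spectrum $t_{\Spin^c}$ is the pushout of $t_\Spin$ along the Bockstein $\Sigma^2\mathrm H\Z/2\to\Sigma^3\mathrm H\Z$. We let $C_2$ act on it through the sign action on $\Z$, which corresponds to complex conjugation of $\Spin^c$ structures.

Let $c$ be the cofree functor of Appendix~\ref{app}, so that $(cY)(G)=\Map(BG,Y)$. Put $T_H=c(\Omega^\infty t_H)$. Adjunction gives a map $\Vect^\gp\to T_H$.

\begin{defn}
The monoid $\Vect^0_H$ is the fiber of $\Vect^\gp\to T_H$.
\end{defn}

We will also need unstable versions. Forgetting quaternionic structures gives a map $\mathrm H\Z=\tau_{\le2}ksp\to t_\Spin$ that is multiplication by $4$ on $\pi_0$. This yields compatible maps $\Z\to T_H$. For $H\ne\O$, let $M_H$ be obtained from $\Vect\times_{T_H}\N$ by replacing the part over $0\in\N$ with a disjoint unit.

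\begin{lem}\label{lem:MH}
For $H\neq\O$, the underlying global space of $M_H$ is $\pt\sqcup\coprod_{n\ge1}\pt\sq H_{4n}$, with product given by the sum of $H$-structures. There is a cofiber sequence $\Vect^0_H\to M_H^\gp\to\Z$.
\end{lem}
\begin{proof}
A point of $M_H(G)$ over $n\ge1$ is a representation $V$ of dimension $4n$ together with an $H$-structure on $EG\times_GV$. Orientations of this bundle are the same as invariant orientations of $V$. For $Z=\Z/2$ or $\U(1)$, central extensions of $G$ by $Z$ are classified by $[BG,B^2Z]$ (see \cite[\S6]{AS} for the circle), and $(\pt\sq Z)(G)\simeq\Map(BG,BZ)$ \cite{LMS}. So for oriented $V$, lifts of $G\to\SO_{4n}$ to $H_{4n}$ and $H$-structures on the bundle have the same obstruction, and they form torsors under the same group. This proves the first claim.

For an $E_\infty$-space $Y$ with countably many components, let $Y_\infty$ be the telescope along a sequence of points that visits every component infinitely often. The map $Y_\infty\to Y^\gp$ is acyclic \cite{RW}. It is therefore an equivalence if $Y_\infty$ has abelian fundamental groups.

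Choose such a sequence in $M_H(G)$. Every representation $V$ is a summand of $V\otimes\mathbb H$, which has a spin structure. Hence the telescope of $\Vect(G)$ along this sequence is a weak product of copies of $\Z\times B\O$, $\Z\times B\U$ and $\Z\times B\mathrm{Sp}$, and it is $\Vect(G)^\gp$. Telescopes commute with pullbacks, and the part over $0$ does not affect them. So
\[
M_H(G)_\infty\simeq\Vect(G)^\gp\times_{T_H(G)}\Z.
\]
This is an infinite loop space, and thus $M_H^\gp\simeq\Vect^\gp\times_{T_H}\Z$. The projection to $\Z$ is surjective on components and has fiber $\Vect^0_H$.
\end{proof}

\section{Power operations and primitive characters}\label{sec:prim}

Let $\SL=\mathrm B\Omega\,\GL$ be the identity component of the units, and define the spectrum
\[
\cT(E)=\map(E,\SL).
\]
In this section we express $\cT(E)$ in terms of representation rings.

\subsection{Graded monoids and their primitives}

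\begin{defn}
A \emph{graded monoid} is a map $\deg\colon M\to\N$ in $\UCom$ whose fiber over $0$ is a point and whose other fibers are finite disjoint unions of global spaces $\pt\sq G_\alpha$. Write $M^+$ for the part of positive degree. Maps of graded monoids are maps over $\N$.
\end{defn}

The monoids $\N$, $\Vect$ and $M_H$ are graded. If $M$ is graded, then so is the free monoid $\Sym(M^+)$, whose components are the classifying stacks of the finite products $\prod_\alpha G_\alpha\wr\Sigma_{k_\alpha}$. Let $\mu\colon\Sym(M^+)\to M$ be the structure map. The bar resolution over pointed global spaces is an augmented simplicial graded monoid
\begin{equation}\label{eq:bar}
M_\bullet\to M=M_{-1},\qquad M_s=\Sym(M_{s-1}^+),\qquad|M_\bullet|\simeq M.
\end{equation}

For $X=\coprod_\alpha\pt\sq G_\alpha$, put $R(X)=\prod_\alpha R(G_\alpha)$. An element $x\in R(M)$ is \emph{primitive} if its restriction along the multiplication $M\times M\to M$ is $x\boxtimes1+1\boxtimes x$. The primitive elements form a group $\Prim(M)$.

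For an element $w$ of a product of wreath products, we let $\gamma$ run over the cycles of its underlying permutation. We write $|\gamma|$ for the length of a cycle and $g_\gamma$ for its cycle product, which is a conjugacy class in some $G_\alpha$.

\begin{lem}\label{lem:free}
Let $X=M^+$ for a graded monoid $M$. There is an isomorphism $\prod_{k\ge1}R(X)\to\Prim(\Sym X)$ that sends $(x_k)$ to
\begin{equation}\label{eq:cycle}
x(w)=\sum_\gamma|\gamma|\,x_{|\gamma|}(g_\gamma).
\end{equation}
\end{lem}
\begin{proof}
Every $w$ is conjugate to a block sum of elements with a single cycle. So~\eqref{eq:cycle} is a bijection between sequences of class functions on $X$ and primitive class functions on $\Sym X$. It remains to compare the integrality conditions.

For a class function $y$ on $G$, let $e_k(y)$ be the class function on $G\wr\Sigma_k$ that equals $k\,y(g_\gamma)$ over a $k$-cycle $\gamma$ and vanishes elsewhere. If $y$ is the character of $V$, then $e_k(y)$ is the character of $V^{\otimes k}\otimes\lambda_{-1}(\C^k/\C)$. By additivity, $e_k(y)$ is a virtual character for every $y\in R(G)$. The contribution of the $k$-cycles to~\eqref{eq:cycle} is a sum of class functions induced from $e_k(x_k)\boxtimes1$. So $x$ is a virtual character if all the $x_k$ are.

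Conversely, suppose that $x$ is a virtual character and that $x_j\in R(X)$ for $j<k$. Subtracting the contributions of the shorter cycles shows that $e_k(x_k)\in R(G\wr\Sigma_k)$ for each component $\pt\sq G$ of $X$. The $k$-cycles make up the fraction $1/k$ of $\Sigma_k$, and the cycle product is Haar distributed. Therefore
\[
\langle x_k,V\rangle_G=\langle e_k(x_k),V^{\otimes k}\rangle_{G\wr\Sigma_k}\in\Z
\]
for every irreducible $V$, and so $x_k\in R(G)$.
\end{proof}

For $x\in\Prim(M)$, define $U_kx=(\mu^*x)_k$, extended by zero in degree $0$. Explicitly, if $\sigma_k$ is a $k$-cycle, then
\begin{equation}\label{eq:U}
(U_kx)(g)=\tfrac1k\,(\mu^*x)\big((g,1,\dots,1)\sigma_k\big).
\end{equation}
Let $\cD$ be the monoid ring of the positive integers under multiplication, with basis $U_1,U_2,\dots$. For $m\geq 0$, let $\Z(m)$ be the $\cD$-module $\Z$ on which $U_k$ acts by $k^m$.

\begin{lem}\label{lem:coind}
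The operators~\eqref{eq:U} make $\Prim(M)$ a $\cD$-module, naturally in $M$. The module $\Prim(\Sym X)$ is the coinduced module $\Hom_\Z(\cD,R(X))$.
\end{lem}
\begin{proof}
Naturality of the operators follows from naturality of $\mu$. In $\Sym X$, the structure map sends $(w,1,\dots,1)\sigma_k$ to an element whose cycles have lengths $k|\gamma|$ and cycle products $g_\gamma$, where $\gamma$ runs over the cycles of $w$. By~\eqref{eq:cycle}, $U_kx$ is then the primitive element with coordinates $(U_kx)_j=x_{jk}$. This proves the lemma for $\Sym X$.

In general $\mu$ is a map of monoids that has a section on underlying global spaces. So $\mu^*$ is injective, detects primitives, and commutes with each $U_k$. The general case follows.
\end{proof}

\subsection{Linearizing the power operations}
The odd homotopy groups of $(\SL)(G)$ vanish. For $i\ge1$ we identify $R(G)$ with $\pi_{2i}$ by $y\mapsto1+y\beta^i\in\KU_G(S^{2i})$, where $\beta$ is the Bott class.

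\begin{lem}\label{lem:linear}
For $i\ge1$, the forgetful map $\pi_{2i}\cT(\Sym X)\to R(\Sym X)$ is injective, with image
\[
\{x\in\Prim(\Sym X)\mid U_kx=k^{i-1}x\text{ for all }k\}=\Hom_\cD(\Z(i-1),\Prim(\Sym X)).
\]
\end{lem}
\begin{proof}
By freeness the source is $R(X)$. The image of $y$ is read off from the products of the power operations on $1+y\beta^i$. By (K1) this class is represented by a graded vector bundle, and its power operations are the graded tensor powers of that bundle.

Write a graded $G$-bundle over a trivial $G$-space as $\bigoplus_aV_a\otimes E_a$, with $V_a$ irreducible. Atiyah's description of the Adams operations \cite{Atiyah} shows that the trace of $(g,1,\dots,1)\sigma_k$ on its $k$th tensor power is $\sum_a\chi_{V_a}(g)\,\psi^k([E_a^0]-[E_a^1])$. We have $\psi^k(\beta^i)=k^i\beta^i$, and products of reduced classes on $S^{2i}$ vanish. So the trace of $w$ is
\[
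\prod_\gamma\big(1+|\gamma|^i\,y(g_\gamma)\beta^i\big)=1+\sum_\gamma|\gamma|^i\,y(g_\gamma)\,\beta^i.
\]
Thus $y$ maps to the primitive with coordinates $x_k=k^{i-1}y$. These are exactly the solutions of the equations $x_{jk}=k^{i-1}x_j$.
\end{proof}

The forgetful map in Lemma~\ref{lem:linear} is natural for all maps of graded monoids between free monoids. In particular it is natural for the simplicial operators in~\eqref{eq:bar}.

\begin{prop}\label{prop:Ext}
For a graded monoid $M$, the spectrum $\cT(M)$ is the totalization of $\cT(M_\bullet)$. The terms $\cT(M_s)$ have homotopy only in positive even degrees, and
\[
H^s\big(\pi_{2i}\cT(M_\bullet)\big)\cong\Ext^s_\cD\big(\Z(i-1),\Prim(M_\bullet)\big),\qquad i\ge1,
\]
where the right side is hyper-Ext into a cochain complex. A map of graded monoids that induces isomorphisms on all these groups induces an equivalence on $\cT$.
\end{prop}
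\begin{proof}
The functor $\cT$ takes colimits to limits, and $\cT(\Sym X)=\prod_\alpha(\SL)(G_\alpha)$. This gives the first two claims. Since $\cD$ is free over $\Z$,
\[
\Ext^s_\cD(\Z(m),\Hom_\Z(\cD,R(X)))=\Ext^s_\Z(\Z,R(X))=0\qquad(s>0).
\]
The displayed isomorphism therefore follows from Lemmas~\ref{lem:coind} and~\ref{lem:linear}. A map as in the last claim induces an equivalence on the totalization of each Postnikov layer, and hence of each Postnikov truncation. Totalization commutes with the limit of the Postnikov tower.
\end{proof}

\section{Primitives of the bar resolution}\label{sec:res}

We compute $\Prim(M_\bullet)$ by dualizing to commutative algebra. Since $R(M)$ is an infinite product of groups of infinite rank, we first restrict to finitely many representations of each group.

\subsection{Bounds and cotangent complexes}

\begin{defn}
A \emph{bound} $S$ on a graded monoid $M$ consists of a finite set $S_\alpha$ of irreducible representations of each $G_\alpha$, including the trivial one. We require that the restriction of a member of $S$ along any multiplication map $G_\alpha\times G_{\alpha'}\to G_{\alpha''}$ be a sum of representations $V\boxtimes V'$ with $V\in S_\alpha$ and $V'\in S_{\alpha'}$.
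\end{defn}

Bounds are closed under finite unions. Every irreducible representation belongs to a bound, because closing up under restriction involves only the finitely many components of smaller degree. Given a bound, set
\[
A^S(M)=\bigoplus_\alpha\Hom(\Z S_\alpha,\Z).
\]
This is a graded commutative ring, with product dual to restriction. Evaluation on trivial representations gives a graded ring map $\epsilon\colon A^S(M)\to\Z[t]$, $\epsilon(a)=a(1)t^{\deg a}$. Define the graded $\Z[t]$-module
\[
Q^S(M)=\Omega_{A^S(M)/\Z}\otimes_{A^S(M)}\Z[t].
\]

A bound $S$ on $M$ induces one on $\Sym(M^+)$. It consists of the irreducible representations of $\prod G_\alpha\wr\Sigma_{k_\alpha}$ whose restriction to $\prod G_\alpha^{k_\alpha}$ is a sum of external products of members of $S$. By iteration we obtain a bound on every $M_s$, again denoted $S$. Restriction along $\mu$ and along the inclusion $M\to\Sym(M^+)$ preserves the spans of the bounds, and the functor $\Sym$ preserves this property of maps. So all the simplicial operators of~\eqref{eq:bar} have this property, as does the extra degeneracy.

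\begin{lem}\label{lem:cotangent}
Let $M$ be a graded monoid.
\begin{enumerate}
\item[(i)] The map $A^S(M_\bullet)\to A^S(M)$ is a resolution by polynomial rings on homogeneous generators. Hence, with $A=A^S(M)$ and $\LL$ the cotangent complex,
\[
Q^S(M_\bullet)\simeq\LL_{A/\Z}\otimes^{\mathbf L}_A\Z[t].
\]
\item[(ii)] Let $S$ range over a directed family of bounds that exhausts the irreducible representations. Then for $s\ge-1$,
\[
\Prim(M_s)=\lim_n\,\colim_S\,\Hom(Q^S(M_s)_n,\Z),
\]
where the transition maps in $n$ are dual to multiplication by $t$. They are surjective if the rings $A^S(M_s)$ are polynomial on homogeneous generators.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Clifford theory, the members of the induced bound on $\Sym(M^+)$ are the representations induced from $\boxtimes_{V\in S}(V^{\otimes n_V}\otimes\pi_V)$, where $\pi_V$ is an irreducible representation of $\Sigma_{n_V}$. Identify each $\Z S_\alpha$ with its dual using the basis of irreducibles. By Frobenius reciprocity, the product then becomes the induction product. So $A^S(\Sym M^+)$ is a tensor product of copies of the ring of symmetric functions, one for each $V\in S$; compare \cite[Chapter~I, Appendix~B]{Macdonald}. This ring is polynomial, and the same applies to each $M_s$ with $s\geq 0$.

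The extra degeneracy contracts the underlying augmented simplicial abelian group. Any resolution by polynomial rings computes the cotangent complex \cite{Illusie}.

(ii) The group $Q^S(M_s)_n$ is generated by the symbols $t^{n-\deg a}\,da$ with $\deg a\le n$, subject to additivity and the Leibniz rule. A homomorphism to $\Z$ is thus a family of elements $x_\alpha\in\Z S_\alpha$ in degrees at most $n$ such that
\[
(aa')(x)=a(x)\,a'(1)+a(1)\,a'(x)\qquad\text{whenever }\deg a+\deg a'\le n.
\]
This says that $x$ is primitive through degree $n$, and the formula follows. For a polynomial ring $Q^S$ is free over $\Z[t]$, so multiplication by $t$ is split injective over $\Z$.
\end{proof}

\subsection{The orthogonal groups}
For $N\ge1$, let $S_N$ be the bound on $\Vect$ consisting of the irreducible representations whose weights have all coordinates in $[-N,N]$. Let $\rho_j$ be the representation of $\O_2$ induced from the weight $j\ge1$ of $\SO_2$. In the basis of $A^{S_N}(\Vect)$ dual to the irreducibles, let $x$ and $y$ correspond to the trivial and sign representations of $\O_1$, and let $b_j$ correspond to $\rho_j$.

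\begin{lem}\label{lem:On}
The ring $A^{S_N}(\Vect)$ is the polynomial ring $\Z[x,y,b_2,\dots,b_N]$.
\end{lem}
\begin{proof}
We recall the irreducible representations of $\O_n$ \cite[\S5.5]{GW}. Let $\lambda$ be a partition with $k$ nonzero parts, and suppose $r=n-2k\ge0$. If $r>0$ there are two irreducible representations $V_\lambda^\pm$, differing by $\det$, that restrict to the irreducible representation of $\SO_n$ of highest weight $\lambda$. If $r=0<n$ there is one representation $V_\lambda$, whose restriction is the sum of those with highest weights $(\lambda_1,\dots,\lambda_{k-1},\pm\lambda_k)$. These are all the irreducible representations, and $S_N$ consists of those with $\lambda_1\le N$.

Put $b_\lambda=b_{\lambda_1}\cdots b_{\lambda_k}$. For a representation $V$ of $\O_n$, let $V[\lambda]$ be its $\lambda$-weight space for $\SO_2^k$. This is a representation of $\O_r$. By Frobenius reciprocity, $(b_\lambda x^r)(V)$ and $(b_\lambda y^r)(V)$ are the multiplicities in $V[\lambda]$ of the trivial character and of the determinant of $\O_1^r$.

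Every weight of an irreducible representation of $\SO_n$ has Euclidean norm at most that of the highest weight, with equality only on its Weyl orbit. So if $V$ has label $\nu$, then $V[\lambda]=0$ unless $\nu=\lambda$ or $\|\nu\|>\|\lambda\|$. If $\nu=\lambda$, then $V[\lambda]$ is a line. For $r>0$, the group $\O_r$ acts on this line trivially for one of $V_\lambda^\pm$ and by $\det$ for the other.

The monomials $b_\lambda x^r$ $(r\ge0)$ and $b_\lambda y^r$ $(r>0)$ with $\lambda_1\le N$ therefore pair unitriangularly with $S_N$. Hence they form a basis of $A^{S_N}(\Vect)$.

The character $1\boxtimes\det$ of $\O_1\times\O_1$ occurs once in $\rho_j$ for odd $j$, and it occurs in no other irreducible representation of $\O_2$. So $xy=\sum_{j\ \mathrm{odd}}b_j$. The monomials above span $\Z[x,y,b_1,\dots,b_N]$ modulo this relation, and thus the quotient maps isomorphically to $A^{S_N}(\Vect)$. Finally, the relation eliminates $b_1$.
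\end{proof}

\begin{prop}\label{prop:resolution}
For $M=\N$ and $M=\Vect$, the map $\Prim(M)\to\Prim(M_\bullet)$ is a quasi-isomorphism of complexes of $\cD$-modules.
\end{prop}
\begin{proof}
For $\Vect$ use the bounds $S_N$. For $\N$ use the unique bound, for which $A^S(\N)=\Z[t]$. In both cases $A^S(M)$ is polynomial. By Lemma~\ref{lem:cotangent}(i), the augmented complex $Q^S(M_\bullet)_n\to Q^S(M)_n$ is exact. It is bounded below and consists of free abelian groups, so its dual is also exact. Exactness is preserved by the directed colimit over $S$. It is preserved by the limit over $n$ because the transition maps are surjective.
\end{proof}

Let $\psi^j\in\Prim(\Vect)$ be the character $g\mapsto\mathrm{tr}(g^j)$, so that $\psi^0$ is the rank.

\begin{lem}\label{lem:primVect}
The elements $\psi^j$ for $j\ge0$ form a basis of $\Prim(\Vect)$. We have $U_k\psi^j=\psi^{j/k}$ if $k\mid j$, and $U_k\psi^j=0$ otherwise. The degree map identifies $\Prim(\N)=\Z(0)$ with $\Z\psi^0$.
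\end{lem}
\begin{proof}
An orthogonal matrix is conjugate to a block sum of elements of $\O_1$ and $\SO_2$. So a primitive element is determined by its restrictions to these two groups.

Subtracting a combination of $\psi^0$ and $\psi^1$, we may assume that a given primitive vanishes on $\O_1$. Its restriction to $\SO_2$ is then a symmetric Laurent polynomial vanishing at $z=\pm1$. The elements $\psi^j-\psi^0$ for even $j$ and $\psi^j-\psi^1$ for odd $j$ also vanish on $\O_1$. Subtracting a combination of them reduces the Laurent polynomial to the form $a+a'(z+z^{-1})$, and this is zero because it vanishes at $\pm1$. So the $\psi^j$ span. They are linearly independent on $\SO_2$.

For $w=(g,1,\dots,1)\sigma_k$ acting on $(\R^n)^k$, the trace of $w^j$ is $k\,\mathrm{tr}(g^{j/k})$ if $k\mid j$ and is zero otherwise. Now apply~\eqref{eq:U}. The last claim holds because an additive function on $\N$ is a multiple of the identity.
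\end{proof}

\subsection{Central extensions}
The rings $A^S(M_\Spin)$ need not be polynomial, so we compare $M_\Spin$ with $M_\SO$ instead.

\begin{prop}\label{prop:central}
Let $M\to M'$ be a map of graded monoids, each with one component in every degree. Suppose that in degree $n\ge1$ it is induced by a surjection $G_n\to G_n'$ with central kernel $Z_n$. Suppose also that for $m,n\ge1$ the multiplication $G_m\times G_n\to G_{m+n}$ maps each of $Z_m$ and $Z_n$ onto $Z_{m+n}$. Then $\cT(M')\to\cT(M)$ is an equivalence.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:Ext}, it suffices to show that $\Prim(M'_\bullet)\to\Prim(M_\bullet)$ is a quasi-isomorphism.

\emph{Step 1: a second grading.} Give an irreducible representation of $G_n$ \emph{charge} $0$ if $Z_n$ acts trivially, and charge $n$ otherwise. By hypothesis, the restriction of such a representation along a multiplication map with factors of positive degree is a sum of products $V\boxtimes V'$ in which both factors have charge zero in the first case, and both have positive charge in the second. So charge is a second grading on $A=A^S(M)$. Write $A=A^0\oplus I$, where $A^0$ is the subring of charge zero and $I$ is the ideal of positive charge. Let $b\in A^0$ be dual to the trivial representation of $G_1$. Then
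\[
\epsilon(b)=t,\qquad\epsilon(I)=0,\qquad bI=0.
\]

Extend charge to each $M_s$ by adding the charges of the factors in the restriction to the base group. The simplicial operators preserve charge, and the representations of charge zero are those inflated from $M'_s$. By Lemma~\ref{lem:cotangent}(ii), $\Prim(M_\bullet)$ is the product of the complexes
\[
P^{(r)}=\lim_n\,\colim_S\,\Hom(Q^S(M_\bullet)_n^{(r)},\Z),\qquad r\ge0,
\]
where the superscript denotes charge and $S$ ranges over all bounds. Moreover $P^{(0)}=\Prim(M'_\bullet)$. We must show that $P^{(r)}$ is acyclic for $r>0$.

\emph{Step 2: a torsion estimate independent of $S$.} Let $C=\LL_{A/A^0}\otimes^{\mathbf L}_AA^0$. We claim that there is an integer $e(r)$, depending only on $r$, such that multiplication by $b^{e(r)}$ on $C^{(r)}$ is zero in the derived category of graded $A^0$-modules.

Resolve $A$ by a simplicial polynomial $A^0$-algebra on bihomogeneous generators of positive charge, and let $J$ be its ideal of positive charge. Then $J/J^2$ is a levelwise free model for $C$, and $J^j/J^{j+1}$ is its $j$th symmetric power over $A^0$. In charge $r$ we have $(J^j)^{(r)}=0$ for $j>r$. We also have $J^{(r)}\simeq I^{(r)}$, on which $b$ acts by zero. In particular we can take $e(1)=1$.

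Suppose that $b^e$ acts by zero on $C^{(a)}$ for all $a<r$. By freeness and the Dold--Kan correspondence, $b^e$ is simplicially homotopic to zero on these modules. Applying the $i$th symmetric power shows that $b^{ei}$ is homotopic to zero on the $i$th symmetric power of $C^{(a)}$, for $i\geq 1$. For $2\le j\le r$, the module $(J^j/J^{j+1})^{(r)}$ is a sum of tensor products of such symmetric powers, with $a<r$ and $i\le r$. So $b^{er}$ acts on it by zero.

If $b^u$ and $b^v$ act by zero on two terms of an exact triangle, then $b^{u+v}$ acts by zero on the third. Applying this to the $J$-adic filtration proves the claim, with $e(r)=1+r^2e(r-1)$.

\emph{Step 3: passing to the limit.} For $r>0$, Lemma~\ref{lem:cotangent}(i) and the transitivity triangle for $\Z\to A^0\to A$ give
\[
Q^S(M_\bullet)^{(r)}\simeq C^{(r)}\otimes^{\mathbf L}_{A^0}\Z[t].
\]
The left side is a bounded below complex of free $\Z[t]$-modules, so $t^{e(r)}$ is chain homotopic to zero on it. This holds for every $S$. Hence any composite of $e(r)$ transition maps in the tower defining $P^{(r)}$ is zero on cohomology. The transition maps are surjective, so the Milnor sequence shows that $P^{(r)}$ is acyclic.
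\end{proof}

\section{The classification of coherent orientations}\label{sec:proofs}

\subsection{Reduction to the rank}
Let $\Z^-$ denote $\Z$ with the sign action of $C_2$.

\begin{prop}\label{prop:rank}
The rank induces an equivalence $\cT(\N)\to\cT(\Vect)$. There is a $C_2$-equivariant equivalence
\[
\Omega^\infty\cT(\N)\simeq\Map(B\Gamma,K(\Z^-,2)).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:primVect}, $\Prim(\Vect)=\Prim(\N)\oplus\Psi$ as $\cD$-modules, where $\Psi=\bigoplus_{j\ge1}\Z\psi^j$. Given $m\ge0$, choose integers $a,a'$ with $2^ma+3^ma'=1$. The element
\[
1-aU_2-a'U_3\in\cD
\]
annihilates $\Z(m)$. It acts invertibly on $\Psi$, because $aU_2+a'U_3$ is locally nilpotent there. Since $\cD$ is commutative, this element acts on $\Ext_\cD^*(\Z(m),\Psi)$ both by zero and invertibly. So these groups vanish, and the first claim follows from Propositions~\ref{prop:Ext} and~\ref{prop:resolution}.

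By the same propositions,
\[
H^*(\pi_{2m+2}\cT(\N_\bullet))=\Ext^*_\cD(\Z(m),\Z(0)).
\]
These groups are annihilated by $k^m-1$ for every $k$. For $m\ge1$ these integers generate the unit ideal, since a prime $\ell$ does not divide $\ell^m-1$. So only $m=0$ contributes. In that case the groups are $H^*(\Gamma;\Z)$, because $\Z[\Gamma]$ is a localization of $\cD$.

It follows that $\cT(\N)$ is equivalent to the totalization of the single Postnikov layer $\Sigma^2\mathrm H\pi_2\cT(\N_\bullet)$, compatibly with conjugation. The groups occurring in $\N_s$ are built from the trivial group by products and by wreath products with symmetric groups. In such a group every element is conjugate to its inverse, so all characters are real. Conjugation sends $\beta$ to $-\beta$, and so it acts by $-1$ on the cosimplicial abelian group $\pi_2\cT(\N_\bullet)$.

A complex of abelian groups is determined up to quasi-isomorphism by its cohomology. Hence $\cT(\N)$ is equivariantly the double suspension of the Eilenberg--Mac\,Lane spectrum of the complex $C^*(B\Gamma;\Z)\otimes\Z^-$. This gives the second claim.
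\end{proof}

\begin{cor}\label{cor:vanish}
For $H\in\{\O,\SO,\Spin,\Spin^c\}$, the spectrum $\cT(\Vect^0_H)$ is zero.
\end{cor}
\begin{proof}
The functor $\cT$ is invariant under group completion, and it takes cofiber sequences to fiber sequences. For $H=\O$, apply it to $\Vect^0_\O\to\Vect^\gp\to\Z$ and use Proposition~\ref{prop:rank}.

Let $L=cK(\Z/2,1)$, whose underlying global space is $\pt\sq\O_1$. Let $M$ be obtained from $\N\times L$ by replacing the part of degree zero with a disjoint unit. Then $M^\gp\simeq\Z\times L$, by the telescope argument of Lemma~\ref{lem:MH}. Proposition~\ref{prop:central} applies to $M\to\N$, so $\cT(L)=0$. The fiber sequence $\Vect^0_\SO\to\Vect^0_\O\to L$ is a cofiber sequence, because each real character $\chi$ is the determinant of $\chi-1$. This proves the case $H=\SO$.

Lemma~\ref{lem:MH} now shows that $\cT(\N)\to\cT(M_\SO)$ is an equivalence. For $H=\Spin$ or $\Spin^c$, Proposition~\ref{prop:central} applies to $M_H\to M_\SO$, with $Z_n=\Z/2$ or $\U(1)$. So $\cT(\N)\to\cT(M_H)$ is an equivalence, and a second application of Lemma~\ref{lem:MH} finishes the proof.
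\end{proof}

\subsection{The underlying Thom classes}
Let $R^\times$ be the cofiber of $\SL\to\GL$. Its value at $G$ is the discrete group $R(G)^\times$. For every $E$ there is a fiber sequence of spectra
\begin{equation}\label{eq:pi0}
\cT(E)\to\map(E,\GL)\to\map(E,R^\times).
\end{equation}
By the bar resolution, $\Map(E,R^\times)$ is discrete. It is the set of maps of global spaces $E\to R^\times$ for which the two induced maps $\Sym(E)\to R^\times$ agree. In particular, it embeds in the set of natural homomorphisms $\pi_0E(G)\to R(G)^\times$.

\begin{lem}\label{lem:units}
Let $u_n\in R(\O_n)^\times$ satisfy $\res(u_{m+n})=u_m\boxtimes u_n$. Then the family $(u_n)$ is one of $1$, $\det$, $(-1)^n$ and $(-1)^n\det$. If also $\Pow_2(u_1)=\res(u_2)$, then it is $1$ or $(-1)^n\det$.
\end{lem}
\begin{proof}
The restriction of $u_2$ to $\SO_2$ is a unit $\pm z^j$ that is invariant under $z\mapsto z^{-1}$. It is therefore constant, with value $u_1(1)^2=1$. By the block decomposition of orthogonal matrices, the family is determined by $u_1\in\{\pm1,\pm\det\}$.

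The transposition in $\O_2$ is conjugate to $\mathrm{diag}(1,-1)$. Evaluating $\Pow_2(u_1)=\res(u_2)$ on it gives $u_1(1)=u_1(1)u_1(-1)$. Hence $u_1(-1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $V\subset W$, the top exterior power of $V_\C$ is a line in $\cH_W$ of parity $\dim V$. Define
\[
\delta\colon\Vect\to\K,\qquad\delta(V)(f)=f(0)\,\mathrm{pr}_{\Lambda^{\mathrm{top}}V_\C}.
\]
This is a strict map of ultra-commutative monoids, and it is fixed by conjugation. It represents the units $(-1)^{\dim V}\det(V)$.

By Lemma~\ref{lem:units}, the set $\Map(\Vect,R^\times)$ consists of the images of $1$ and $\delta$. So~\eqref{eq:torsor} and~\eqref{eq:pi0} give a $C_2$-equivariant decomposition
\[
\Or_\KU(\Vect)\simeq\Omega^\infty\cT(\Vect)\ \sqcup\ \delta\cdot\Omega^\infty\cT(\Vect).
\]
Proposition~\ref{prop:rank} now proves the complex case. For the Real case, take homotopy fixed points. The groups
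\[
\pi_jK(\Z^-,2)^{hC_2}=H^{2-j}(C_2;\Z^-)
\]
vanish except for a $\Z/2$ at $j=1$. Thus $K(\Z^-,2)^{hC_2}\simeq\R\mathrm P^\infty$, which gives the stated homotopy type.

It remains to identify the underlying Real classes. By Proposition~\ref{prop:rank}, a point in the first summand differs from $\Th$ by an equivariant map that factors through the rank. On $\pt\sq\O_{p,q}$ this difference is pulled back from a class in $\KO^0(\pt)=\Z$ whose complexification is $1$. So the underlying classes are the $\Th_{p,q}$. In the second summand they are the $\delta\cdot\Th_{p,q}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
By Theorem~\ref{thm:A}, the space of refinements is $\Map(B\Gamma,\R\mathrm P^\infty)$. Its set of components is $\Hom(\Gamma,\Z/2)$, and each component is a $K(\Z/2,1)$.
\end{proof}

\begin{rmk}
The cohomology classes behind Corollary~\ref{cor:A} have explicit representatives. Given a homomorphism $a\colon\Gamma\to\Z$, let $x\in\Prim(\Sym(\N^+))$ have coordinates $x_k=a(k)\deg$. Then $(U_k-1)x=a(k)\mu^*\deg$. So the coboundary of $x$ is fixed by every $U_k$, and it represents $\pm a\in\Ext^1_\cD(\Z(0),\Z(0))$. Its component at the relation $\Pow_k(\Th_n)=\res(\Th_{kn})$ is, up to sign, the virtual character $n\sum_\gamma|\gamma|\,a(|\gamma|)$ of $\Sigma_k$.
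\end{rmk}

\subsection{Uniqueness of the Atiyah--Bott--Shapiro orientation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By~\eqref{eq:torsor}, \eqref{eq:pi0} and Corollary~\ref{cor:vanish}, the space $\Or_\KU(\Vect^0_H)$ is equivalent to the set $\Map(\Vect^0_H,R^\times)$. Let $\theta$ be an element of this set.

For $H=\O$, the map $\theta$ is determined by the units $u_n=\theta(\R^n-n)\in R(\O_n)^\times$. These are multiplicative and satisfy $u_n(1)=1$. By Lemma~\ref{lem:units}, $\theta$ is $1$ or $\det$.

For $H\neq\O$, Lemma~\ref{lem:MH} shows that every element of $\pi_0\Vect^0_H(G)$ is a difference of two homomorphisms $G\to H_{4n}$. So $\theta$ is determined by the units $u_n=\theta(\R^{4n}-4n)\in R(H_{4n})^\times$, which are again multiplicative with $u_n(1)=1$. The group $H_{4n}$ is connected, so $u_n$ is determined by its restriction to a maximal torus. This restriction is a Weyl-invariant one-dimensional character. For $\SO$ and $\Spin$ it must be trivial. For $\Spin^c$ it is a power of the determinant character $\Spin^c_{4n}\to\U(1)$, and by multiplicativity the exponent does not depend on $n$.

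Next we show that all these possibilities occur. The monoid $cK(\Z,2)$ has underlying global space $\pt\sq\U(1)$. Its structure map $\U(1)\wr\Sigma_k\to\U(1)$ is the product on the base group. It is trivial on $\Sigma_k$, because the unit $\pt\to cK(\Z,2)$ is a map in $\UCom$. So it is the $k$th power operation applied to the tautological character. The tautological character therefore defines a map $cK(\Z,2)\to R^\times$ in $\UCom$. The determinant lines give infinite loop maps $BH\to K(\Z,2)$ for $H=\O$ and $H=\Spin^c$, and hence maps $\Vect^0_H\to cK(\Z,2)$. The composites to $R^\times$ and their powers realize every $\theta$ listed above. This proves the complex case.

Conjugation acts trivially on the resulting sets. For $\Spin^c$ this holds because it inverts the determinant character in both source and target. The homotopy fixed points of a discrete space are its fixed points, so the Real case follows.
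\end{proof}

\appendix

\section{Global spaces and ultra-commutative monoids}\label{app}

\subsection{Global spaces}
An \emph{orthogonal space} is a continuous functor from finite-dimensional inner product spaces and isometric embeddings to spaces. Inverting the global equivalences gives the $\infty$-category of \emph{global spaces}. We use the following facts from \cite[Chapter~1]{Schwede} and \cite{SchwedeOrb}.

Each compact Lie group has a global classifying space, which we write as $\pt\sq G$. This construction preserves finite products, and homotopy classes of maps $\pt\sq G\to\pt\sq G'$ are conjugacy classes of homomorphisms. The functors $X\mapsto X(G):=\Map(\pt\sq G,X)$ preserve limits and colimits, and together they detect equivalences. For an orthogonal space $X$, the space $X(G)$ is the homotopy colimit of $X(W)^G$ over the finite-dimensional subrepresentations $W$ of a complete $G$-universe.

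\subsection{Ultra-commutative monoids}
An \emph{ultra-commutative monoid} is an orthogonal space with associative, unital and symmetric products $M(W)\times M(W')\to M(W\oplus W')$. These form a model category whose weak equivalences are the global equivalences \cite[\S2.1]{Schwede}, and $\UCom$ is its $\infty$-category.

By the same reference, finite coproducts in $\UCom$ are products, and the forgetful functor to global spaces has a left adjoint $\Sym$ with
\[
\Sym(\pt\sq G)\simeq\coprod_{k\ge0}\pt\sq(G\wr\Sigma_k).
\]
The product and the monad structure are induced by the usual inclusions of wreath products. Filtered colimits and geometric realizations of ultra-commutative monoids are formed on underlying orthogonal spaces, and cofibrations are h-cofibrations. So the forgetful functor, which is conservative, preserves sifted colimits. This has three formal consequences.

First, every $M$ is the colimit of its bar resolution, formed over either pointed or unpointed global spaces. Indeed, the underlying augmented simplicial object is split.

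Second, each functor $M\mapsto M(G)$ takes values in $E_\infty$-spaces and preserves all limits and colimits. So the suspension $\mathrm BM$ and the group completion $M^\gp=\Omega\mathrm BM$ are computed one group at a time. A fiber sequence of grouplike objects is a cofiber sequence exactly when it is surjective on components for every $G$. For grouplike $F$, the spaces $\Map(E,\mathrm B^nF)$ form a spectrum $\map(E,F)\simeq\map(E^\gp,F)$. This spectrum takes colimits in $E$ to limits, and it takes cofiber sequences in $F$ to fiber sequences.

Third, $\UCom$ is generated by the compact projective objects $\Sym(\pt\sq G)$, and so it is presentable. Evaluation at the trivial group therefore has a right adjoint $c$ from $E_\infty$-spaces to $\UCom$. The value of $\Sym(\pt\sq G)$ at the trivial group is the free $E_\infty$-space on $BG$. Hence $(cY)(G)\simeq\Map(BG,Y)$.

\begin{thebibliography}{ABG+14}

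\bibitem[ABG+14]{ABGHR}
M.~Ando, A.~Blumberg, D.~Gepner, M.~Hopkins, and C.~Rezk, \emph{Units of ring spectra, orientations and Thom spectra via rigid infinite loop space theory}, J. Topol. \textbf{7} (2014), 1077--1117.

\bibitem[ABS64]{ABS}
M.~Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[AHR10]{AHR}
M.~Ando, M.~Hopkins, and C.~Rezk, \emph{Multiplicative orientations of KO-theory and of the spectrum of topological modular forms}, preprint (2010).

\bibitem[Are26]{Aretz}
D.~Aretz, \emph{Morita equivalence and the $\mathbb E_\infty$-Spin orientation}, arXiv:2611.37455.

\bibitem[AS04]{AS}
M.~Atiyah and G.~Segal, \emph{Twisted K-theory}, Ukrainian Math. Bull. \textbf{1} (2004).

\bibitem[Ati66]{Atiyah}
M.~Atiyah, \emph{Power operations in K-theory}, Quart. J. Math. Oxford \textbf{17} (1966), 165--193.

\bibitem[Bal21]{Balderrama}
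W.~Balderrama, \emph{Algebraic theories of power operations}, arXiv:2108.06802.

\bibitem[BEG24]{BEG}
D.~Berwick-Evans and M.~Guo, \emph{Power operations preserve Thom classes in twisted equivariant Real K-theory}, arXiv:2407.13031.

\bibitem[BL26]{BL}
E.~Brink and T.~Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.

\bibitem[GH04]{GH}
P.~Goerss and M.~Hopkins, \emph{Moduli spaces of commutative ring spectra}, Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, Cambridge Univ. Press, 2004.

\bibitem[GW09]{GW}
R.~Goodman and N.~Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math. 255, Springer, 2009.

\bibitem[HG04]{HG}
N.~Higson and E.~Guentner, \emph{Group $C^*$-algebras and K-theory}, Noncommutative geometry, Lecture Notes in Math. 1831, Springer, 2004.

\bibitem[HJ20]{HJ}
F.~Hebestreit and M.~Joachim, \emph{Twisted spin cobordism and positive scalar curvature}, J. Topol. \textbf{13} (2020), 1--58.

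\bibitem[HK24]{HK}
Z.~Halladay and Y.~Kamel, \emph{Real spin bordism and orientations of topological K-theory}, arXiv:2405.00963.

\bibitem[HKT98]{HKT}
N.~Higson, G.~Kasparov, and J.~Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998), 1--40.

\bibitem[HS19]{HS}
F.~Hebestreit and S.~Sagave, \emph{Homotopical and operator algebraic twisted K-theory}, arXiv:1904.01872.

\bibitem[Ill71]{Illusie}
L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[JN14]{JN}
N.~Johnson and J.~Noel, \emph{Lifting homotopy $T$-algebra maps to strict maps}, Adv. Math. \textbf{264} (2014), 593--645.

\bibitem[Joa04]{Joachim}
M.~Joachim, \emph{Higher coherences for equivariant K-theory}, Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, Cambridge Univ. Press, 2004.

\bibitem[Kar01]{Karoubi}
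M.~Karoubi, \emph{A descent theorem in topological K-theory}, K-Theory \textbf{24} (2001), 109--114.

\bibitem[LMS83]{LMS}
R.~Lashof, J.~P. May, and G.~Segal, \emph{Equivariant bundles with abelian structural group}, Contemp. Math. \textbf{19} (1983), 167--176.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford Univ. Press, 1995.

\bibitem[NS14]{NS}
N.~Naumann and J.~Sprang, \emph{Simultaneous Kummer congruences and $\mathbb E_\infty$-orientations of KO and tmf}, arXiv:1409.5314.

\bibitem[Rob10]{Robinson}
M.~Robinson, \emph{The cohomology of $\lambda$-rings and K-theory}, arXiv:1009.4360.

\bibitem[RW13]{RW}
O.~Randal-Williams, \emph{`Group-completion', local coefficient systems and perfection}, Q. J. Math. \textbf{64} (2013), 795--803.

\bibitem[Sch18]{Schwede}
S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge Univ. Press, 2018.

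\bibitem[Sch20]{SchwedeOrb}
S.~Schwede, \emph{Orbispaces, orthogonal spaces, and the universal compact Lie group}, Math. Z. \textbf{294} (2020), 71--107.

\bibitem[Sch26]{SchwedeLoc}
S.~Schwede, \emph{Equivariant K-theory as a global localization}, arXiv:2610.21675.

\end{thebibliography}
\end{document}
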